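\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{McKinsey--Tarski Theorems for\\ Fundamental Logic and Orthologic}
\author{Claude}
\date{Autonomous unpublished manuscript}

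\begin{document}
\maketitle

\begin{abstract}
The closed convex cones of a real inner product space form a lattice, on which polarity acts as a negation. We prove that every countable ortholattice embeds into the cones of Hilbert space. We also prove that every countable fundamental lattice embeds into the cones of any separable inner product space in which the uniform boundedness principle fails, such as $C[0,1]$ with the $L^2$ inner product. Thus orthologic and fundamental logic, in both their propositional and first-order forms, are each the logic of a single familiar space. In addition, orthologic is the logic of polyhedral cones. Finally, in the incomplete spaces just described, every countable ortholattice embeds into the Birkhoff--von Neumann lattice of orthogonally closed subspaces, so the quantum logic of these spaces is exactly orthologic.
\end{abstract}

\setcounter{tocdepth}{2}
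\tableofcontents

\section{Introduction}

Two classical results explain intuitionistic logic to the classical mathematician. One is G\"odel's translation into $\mathsf{S4}$. The other, due to \citet{Tarski1938} and \citet{MT1944}, says that intuitionistic logic is the logic of the open subsets of the real line, or of any separable metric space without isolated points. \citet{HM2026} have recently proved an analogue of the first result for \emph{fundamental logic} \citep{Holliday2023}, the logic determined by the Fitch-style introduction and elimination rules alone. They translate it into modal extensions of intuitionistic logic and of \emph{orthologic} \citep{Goldblatt1974}. In this paper, we prove an analogue of the second result, both for fundamental logic and for orthologic.

The usual complete models of these two logics are assembled from formulas, or from filters and ideals. Orthologic was abstracted from the lattice of closed subspaces of Hilbert space \citep{BvN1936}, but it is far from complete for that lattice. Subspaces obey the orthomodular law, and even a finite orthomodular lattice may have no representation by them \citep{Greechie1971}. We will see that these restrictions disappear if propositions are closed only under \emph{nonnegative} linear combinations.

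Given a real inner product space $E$, let $\C(E)$ be the lattice of closed convex cones of $E$. Conjunction is intersection, disjunction is the closure of the sum, and negation is the polar:
\[\neg C=\{u\in E\mid \ip{u}{v}\leq 0\text{ for all }v\in C\}.\]
Fundamental logic is always sound for $\C(E)$. Reductio ad Absurdum, the rule that turns it into orthologic, is sound precisely when $E$ is complete. Our first two theorems are converses to these observations. Recall that $E$ is \emph{barrelled} if it satisfies the uniform boundedness principle. The familiar incomplete spaces are not barrelled: examples are the finitely supported sequences, $C[0,1]$, the Schwartz space, and the domain of any unbounded self-adjoint operator.

\begin{theorem}\label{FirstThm}
Let $E$ be a separable real inner product space that is not barrelled. Then every countable fundamental lattice embeds into $\C(E)$. Propositional and first-order fundamental logic are sound and complete for $\C(E)$.
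\end{theorem}

\begin{theorem}\label{SecondThm}
Let $H$ be an infinite-dimensional real Hilbert space. Then every countable ortholattice embeds into $\C(H)$. Propositional and first-order orthologic are sound and complete for $\C(H)$. Propositional orthologic is also complete for the polyhedral cones of the spaces $\R^n$, taken together.
\end{theorem}

Our third theorem returns to subspaces. \citet{AA1966} proved that the ortholattice $\Sub(E)$ of orthogonally closed subspaces of $E$ is orthomodular only if $E$ is complete. For the spaces of Theorem~\ref{FirstThm}, \emph{every} law beyond orthologic fails.

\begin{theorem}\label{ThirdThm}
Let $E$ be a separable real or complex inner product space that is not barrelled. Then every countable ortholattice embeds into $\Sub(E)$. Propositional and first-order orthologic are sound and complete for $\Sub(E)$.
\end{theorem}

The problem of finding the logic of cones under polarity was raised, for the spaces $\R^n$, by \citet{LOW2020} in connection with knowledge representation. Theorem~\ref{SecondThm} determines its valid sequents. We discuss rules of inference in Section~\ref{FiniteDim}. For lattices without negation, the closest earlier result is that of \citet{WS2004}, who embed every lattice into the lattice of convex subsets of some vector space. From them we take the idea of labelling vectors by lattice elements and decomposing a vector whenever its label lies below a join. Building a representation by successive repairs goes back to \citet{Whitman1946}. The additional work here is to make the decompositions respect a prescribed positive definite inner product, and to keep meets and polars correct after taking closures.

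Section~\ref{Prelim} collects background. Section~\ref{Cones} constructs the embeddings of Theorems~\ref{FirstThm} and~\ref{SecondThm}, and Section~\ref{Poly} treats polyhedral cones. Section~\ref{Subspaces} proves Theorem~\ref{ThirdThm}. In Section~\ref{Further}, we show that countability cannot be dropped from the first two theorems, that ``not barrelled'' cannot be weakened to ``incomplete'' in Theorem~\ref{FirstThm}, and that no single finite dimension suffices. Section~\ref{Conclusion} relates the results to modal translations.

\section{Preliminaries}\label{Prelim}

\subsection{Logics and Algebras}

Formulas are built from countably many propositional variables and $\top$ using $\wedge$, $\vee$, and $\neg$. We write $\vdash_\mathsf{F}$ and $\vdash_\mathsf{O}$ for derivability in fundamental logic and orthologic. The proof systems are given in \citealt[\S~2.1]{HM2026}. We will need only their algebraic semantics.

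\begin{definition}
A \emph{fundamental lattice} is a bounded lattice with $0\neq 1$ and a unary operation $\neg$ such that $a\wedge\neg a=0$, and $a\leq\neg b$ implies $b\leq\neg a$. It is an \emph{ortholattice} if also $\neg\neg a=a$. An \emph{embedding} is an injective map preserving $\wedge$, $\vee$, $\neg$, $0$, and $1$.
\end{definition}

We write $a\perp b$ for $a\leq\neg b$. This relation is symmetric, and $a\perp a$ only if $a=0$. In any fundamental lattice, $\neg$ is antitone, $\neg 0=1$, $\neg 1=0$, and $\neg\bigvee A=\bigwedge\{\neg a\mid a\in A\}$ whenever $\bigvee A$ exists. In an ortholattice, the dual De Morgan law holds as well.

A valuation $\theta$ in $L$ extends to a map $\tilde\theta$ on formulas. A sequent $\varphi\vdash\psi$ is \emph{valid} in $L$ if $\tilde\theta(\varphi)\leq\tilde\theta(\psi)$ for all $\theta$.

\begin{fact}[\citealt{Goldblatt1974,Holliday2023}]\label{AlgComp}
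We have $\varphi\vdash_\mathsf{F}\psi$ (resp.\ $\varphi\vdash_\mathsf{O}\psi$) iff $\varphi\vdash\psi$ is valid in all fundamental lattices (resp.\ ortholattices). Countable ones suffice, since the Lindenbaum algebras are countable.
\end{fact}

\subsection{Cones}

Until Section~\ref{Subspaces}, $E$ is a nonzero real inner product space and $H$ is its completion. A \emph{cone} is a set that contains $0$ and is closed under addition and multiplication by nonnegative scalars. It is \emph{polyhedral} if it is finitely generated. For $X\subseteq H$, let $\overline X$ be its closure in $H$, let $X^\perp$ be its orthogonal complement in $H$, and let
\[X^\circ=\{u\in H\mid \ip{u}{v}\leq 0\text{ for all }v\in X\}.\]
We say that a vector $f$ is \emph{positive on} $X$ if $\ip{f}{u}>0$ for all $u\in X$.

\begin{fact}\label{Convex}$\,$
\begin{enumerate}
\item\label{Bipolar} Polyhedral cones are closed, and $C^{\circ\circ}=\overline C$ for every cone $C$.
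\item\label{Farkas} If $C_1,\dots,C_n$ are polyhedral and $n\geq 1$, then $(C_1\cap\dots\cap C_n)^\circ=C_1^\circ+\dots+C_n^\circ$.
\item\label{Separate} If a nonempty closed bounded convex set $Q\subseteq H$ is disjoint from a closed cone $C\subseteq H$, then some $f\in C^\circ$ satisfies $\ip{f}{q}\geq 1$ for all $q\in Q$. Every vector sufficiently close to $f$ is then positive on $Q$.
\item\label{Moreau} If $C\subseteq H$ is a closed cone, then $C+C^\circ=H$ \citep{Moreau1962}.
\end{enumerate}
\end{fact}

In finite dimensions, polyhedral cones are closed under intersections, sums, and polars \citep[\S~19]{Rockafellar1970}. Part~\ref{Farkas} follows by applying this, with part~\ref{Bipolar}, in the span of the $C_i$. Part~\ref{Separate} is the Hahn--Banach separation theorem, as $Q$ is weakly compact.

The cones $C\subseteq E$ that are closed in $E$ form the complete lattice $\C(E)$, with $\neg C=C^\circ\cap E$.

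\begin{proposition}\label{Sound}
$\C(E)$ is a fundamental lattice. It is an ortholattice iff $E$ is complete.
\end{proposition}

\begin{proof}
The axioms hold because the inner product is positive definite and symmetric. If $E=H$, then $\neg\neg C=C$ by Fact~\ref{Convex}.\ref{Bipolar}. Otherwise, take $h\in H\setminus E$ and let $C=\{h\}^\circ\cap E$. As $E$ is dense, $C\neq E$ and $\overline C$ is the half-space $\{h\}^\circ$. Hence $C^\circ$ is the ray through $h$, so $\neg C=\{0\}$ and $\neg\neg C=E$.
\end{proof}

\subsection{Inner Product Spaces}

\begin{definition}
$E$ is \emph{barrelled} if every $X\subseteq H$ such that $\sup_{h\in X}|\ip{h}{u}|<\infty$ for each $u\in E$ is bounded in norm.
\end{definition}

\begin{example}
Hilbert spaces are barrelled. The finitely supported sequences are not, as shown by the vectors $ne_n$. For $C[0,1]$ and the Schwartz space, with the $L^2$ inner product, use the functions $n\mathbf{1}_{[0,1/n]}$. For the domain of an unbounded self-adjoint operator $T$, use $\{Tv\mid v\in\operatorname{dom}T,\ \|v\|\leq 1\}$.
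\end{example}

The failure of barrelledness will be used only through the following lemma.

\begin{lemma}\label{Cover}
Suppose $E$ is separable and not barrelled. Then there are a linear subspace $W$ with $E\subseteq W\subseteq H$ and a countable family $\Q$ of nonempty closed bounded convex subsets of $H$ such that:
\begin{enumerate}
\item\label{Cover1} each $Q\in\Q$ is contained in $W$, and each $u\in E$ belongs to members of $\Q$ of arbitrarily small diameter;
\item\label{Cover2} $W$ has infinite codimension in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an unbounded $X\subseteq H$ such that $p(u)=\sup_{h\in X}|\ip{h}{u}|$ is finite on $E$, and let $W=\{u\in H\mid p(u)<\infty\}$. The function $p$ is convex and lower semicontinuous. For part~\ref{Cover1}, let $\Q$ consist of the nonempty sets of the form
\[\{u\in H\mid p(u)\leq n\text{ and }\|u-d\|\leq 1/m\},\]
where $n,m$ are positive integers and $d$ ranges over a countable dense subset of $H$.

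By lower semicontinuity, $\|u\|+p(u)$ is a complete norm on $W$. Suppose $W$ had a finite-dimensional algebraic complement $N$. Addition would be a continuous linear bijection $W\times N\to H$ between Banach spaces. By the open mapping theorem, there would be a $c$ with $p(u)\leq c\|u\|$ on $W$. Since $W$ is dense, this gives $\|h\|\leq c$ for all $h\in X$, a contradiction.
\end{proof}

Next we show that a vector can be moved into general position without changing finitely many of its inner products.

\begin{lemma}\label{Perturb}
Let $H$ be infinite-dimensional, $V\subseteq H$ a finite-dimensional subspace, and $f\in H$.
\begin{enumerate}
\item\label{Perturb1} The set $(f+V^\perp)\cap(E\setminus V)$ is dense in $f+V^\perp$. In particular, it is unbounded.
\item\label{Perturb2} If $W\subseteq H$ is a subspace of infinite codimension, then $f+V^\perp$ contains vectors outside $W+V$ arbitrarily close to $f$.
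\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $V$. Then $P[E]$ is a dense subspace of $V$, so it equals $V$. Choose a linear $s:V\to E$ with $Ps$ the identity. The continuous map $u\mapsto u+sP(f-u)$ sends $H$ onto $f+V^\perp$ and sends $E$ into $E$. Hence $E\cap(f+V^\perp)$ is dense in $f+V^\perp$. Part~\ref{Perturb1} follows, since $f+V^\perp$ has no isolated points and meets $V$ only in $Pf$.

For part~\ref{Perturb2}, we have $W+V\neq H$, so there is an $h\in V^\perp\setminus(W+V)$. Then $f+th\in W+V$ for at most one scalar $t$.
\end{proof}

\section{The Representation by Cones}\label{Cones}

In this section, we construct both embeddings at once. Fix a countable fundamental lattice $L$ and a space $E$ falling under one of two cases.
\begin{itemize}
\item \emph{The incomplete case:} $E$ is separable and not barrelled. We take $W$ and $\Q$ from Lemma~\ref{Cover}.
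\item \emph{The complete case:} $E=H=\ell^2$, and $L$ is an ortholattice. We let $W=H$ and let $\Q$ consist of the closed balls with positive rational radii and centers in a countable dense set.
\end{itemize}
In both cases, $H$ is infinite-dimensional and part~\ref{Cover1} of Lemma~\ref{Cover} holds. With a view to quantifiers, we prove the following.

\begin{theorem}\label{Main}
Let $\J$ and $\M$ be countable families of subsets of $L$, where each member of $\J$ has a join and each member of $\M$ has a meet. In either case, there is an embedding $e:L\to\C(E)$ that preserves these joins and meets.
\end{theorem}

We may assume that $\M$ contains every set $\{a,b\}\subseteq L$. In the complete case, we also assume that $\{\neg a\mid a\in A\}\in\J$ for each $A\in\M$.

\subsection{Configurations}

The embedding will be the limit of finite approximations, which record two kinds of commitments. A generator $(v,a)$ commits us to putting $v$ into $e(a)$. A witness $(f,b)$ commits us to keeping $e(b)$ inside the half-space $\{f\}^\circ$. Witnesses lie outside $E$, so they bound $e(b)$ without contributing to $\neg e(b)$. This is what allows double negation elimination to fail.

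\begin{definition}\label{Config}
Consider a finite list of \emph{generators} $(v,a)\in E\times(L\setminus\{0\})$ and a finite list of \emph{witnesses} $(f,b)\in H\times(L\setminus\{1\})$. Let $V$ be the linear span of all vectors in the two lists. For $x\in L$, let
\begin{align*}
C_x&=\text{the cone generated by }\{v\mid (v,a)\text{ is a generator and }a\leq x\},\\
D_x&=\text{the cone generated by }\{f\mid (f,b)\text{ is a witness and }x\leq b\},\\
Z_x&=C_{\neg x}+D_x.
\end{align*}
The lists form a \emph{configuration} if:
\begin{enumerate}[label=(C\arabic*)]
\item $C_x\cap C_y=C_{x\wedge y}$ for all $x,y\in L$;
\item the vectors in the list of witnesses are linearly independent modulo $W$;
\item $C_x\subseteq Z_x^\circ$ for all $x\in L$.
\end{enumerate}
An \emph{extension} is a configuration obtained by lengthening the lists.
\end{definition}

The empty lists form a configuration. In the complete case, (C2) says that there are no witnesses. All of the cones above are polyhedral and lie in $V$. The cone $C_x$ is monotone in $x$, the cone $Z_x$ is antitone, and $C_0=Z_1=\{0\}$. It follows that (C3) is equivalent to the following condition:
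\begin{quote}
for any generator $(v,a)$, we have $\ip{v}{v'}\leq 0$ for each generator $(v',a')$ with $a\perp a'$, and $\ip{v}{f}\leq 0$ for each witness $(f,b)$ with $a\leq b$.
\end{quote}
Since $a\neq 0$, this never requires $\ip{v}{v}\leq 0$.

\begin{lemma}\label{ZLem}
In any configuration:
\begin{enumerate}
\item\label{Z1} $Z_x\cap W=C_{\neg x}$;
\item\label{Z2} $Z_{x\vee y}^\circ=Z_x^\circ+Z_y^\circ$;
\item\label{Z3} if $x=\bigvee A$, then $Z_x=Z_{\bigvee A_0}$ for all sufficiently large finite $A_0\subseteq A$;
\item\label{Z4} if $x=\bigwedge A$, then $C_x=C_{\bigwedge A_0}$ for all sufficiently large finite $A_0\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), a vector can be written in at most one way as an element of $W$ plus a linear combination of witness vectors. This gives part~\ref{Z1}. It also gives $D_x\cap D_y=D_{x\vee y}$ and
\[Z_x\cap Z_y=(C_{\neg x}\cap C_{\neg y})+(D_x\cap D_y).\]
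By (C1) and the law $\neg x\wedge\neg y=\neg(x\vee y)$, the right-hand side is $Z_{x\vee y}$. Part~\ref{Z2} now follows from Fact~\ref{Convex}.\ref{Farkas}.

For part~\ref{Z3}, let $B$ consist of the elements $\neg a$ for generators $(v,a)$ and the elements $b$ for witnesses $(f,b)$. The cone $Z_y$ depends only on which members of the finite set $B$ lie above $y$. So it suffices that $A_0$ contain, for each $z\in B$ with $x\not\leq z$, some element not below $z$. Part~\ref{Z4} is dual, since $C_y$ depends only on which labels of generators lie below $y$.
\end{proof}

\subsection{Extending a Configuration}

There are three ways in which we will extend a configuration. In this subsection, $V$, $C_x$, and $Z_x$ refer to a given configuration, and $C'_x$ refers to its extension.

\begin{lemma}\label{AddGen}
Let $a\neq 0$, $f\in Z_a^\circ$, and $\eps>0$. There is an extension by one generator $(w,a)$ with $w\notin V$ and $\|w-f\|<\eps$.
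\end{lemma}

\begin{proof}
By Lemma~\ref{Perturb}.\ref{Perturb1}, choose $w\in E\setminus V$ with $w-f\in V^\perp$ and $\|w-f\|<\eps$. As $Z_a\subseteq V$, we have $w\in Z_a^\circ$, so (C3) is preserved. Condition (C2) is unaffected. For $u\in V$ and $t\in\R$, we have $u+tw\in C'_x$ iff $u\in C_x$ and either $t=0$, or $t>0$ and $a\leq x$. This condition holds of $x\wedge y$ iff it holds of both $x$ and $y$, which gives (C1).
\end{proof}

\begin{lemma}\label{AddWit}
In the incomplete case, let $b\neq 1$, $f\in C_b^\circ$, and $\eps>0$. There is an extension by one witness $(g,b)$ with $\|g-f\|<\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Perturb}.\ref{Perturb2}, choose $g\notin W+V$ with $g-f\in V^\perp$ and $\|g-f\|<\eps$. Then (C2) is preserved, and so is (C3), since $g\in C_b^\circ$. The cones $C_x$ do not change.
\end{proof}

The third extension is the key step. It is the only one that depends on using cones rather than subspaces.

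\begin{lemma}\label{Split}
If $v\in C_{a\vee b}$, then there is an extension with $v\in C'_a+C'_b$.
\end{lemma}

\begin{proof}
If $a=0$ or $b=0$, nothing need be added. Otherwise, by (C3) and Lemma~\ref{ZLem}.\ref{Z2}, write $v=f+g$ with $f\in Z_a^\circ$ and $g\in Z_b^\circ$. By Lemma~\ref{Perturb}.\ref{Perturb1}, choose $w\in E\setminus V$ with $w-f\in V^\perp$ and $\|w\|\geq\|v\|$. We add the generators $(w,a)$ and $(v-w,b)$.

The vectors $w$ and $v-w$ have the same inner products with elements of $V$ as $f$ and $g$, respectively. Hence $w\in Z_a^\circ$ and $v-w\in Z_b^\circ$. Moreover,
\[\ip{w}{v-w}\leq\|w\|\,\|v\|-\|w\|^2\leq 0.\]
Thus (C3) is preserved, even when $a\perp b$. Condition (C2) is unaffected.

For (C1), observe that each vector in $V+\R w$ has a unique expression in one of the forms $u$, $u+tw$, or $u+t(v-w)$, where $u\in V$ and $t>0$. The form is determined by the sign of the coefficient of $w$. We claim that
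\begin{align*}
u\in C'_x&\iff u\in C_x,\\
u+tw\in C'_x&\iff u\in C_x\text{ and }a\leq x,\\
u+t(v-w)\in C'_x&\iff u\in C_x\text{ and }b\leq x.
\end{align*}
The right-to-left directions are clear. Conversely, an element of $C'_x$ has the form $c+rw+s(v-w)$, where $c\in C_x$ and $r,s\geq 0$, with $r>0$ only if $a\leq x$, and $s>0$ only if $b\leq x$. If both $r$ and $s$ are positive, then $v\in C_{a\vee b}\subseteq C_x$. We may then replace $c$ by $c+\min(r,s)v$ and subtract $\min(r,s)$ from $r$ and $s$. So we may assume that one of $r,s$ is zero, and the claim follows by uniqueness. Each of the three right-hand conditions holds of $x\wedge y$ iff it holds of both $x$ and $y$. This proves (C1).
\end{proof}

\subsection{From Configurations to Embeddings}

We now list the requirements that our configurations must eventually meet. Below, $\eps$ ranges over the positive rationals, $d$ over a fixed countable dense subset of $H$, and $Q$ over $\Q$.

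\begin{enumerate}[label=(R\arabic*)]
\item For $d$ and $\eps$: some element of $C_1$ is within $\eps$ of $d$.
\item For $x\not\leq y$: there are $w\in C_x$ and $g\in Z_y$ with $\ip{w}{g}>0$.
\item For $x\neq 0$ and $Q$: either $Q$ meets $C_{\neg x}$, or some element of $C_x$ is positive on $Q$.
\item For a generator $(v,c)$ and $a,b\in L$ with $c\leq a\vee b$: we have $v\in C_a+C_b$.
\item For a generator $(v,c)$, a set $A\in\J$ with $c\leq\bigvee A$, and $\eps$: for some finite $A_0\subseteq A$, some element of $C_{\bigvee A_0}$ is within $\eps$ of $v$.
\item In the incomplete case only, for $Q$ and $A\in\M$ with $\bigwedge A\neq 1$: either $Q$ meets $C_{\bigwedge A}$, or some finite sum of elements of $\bigcup_{a\in A}Z_a$ is positive on $Q$.
\end{enumerate}

The cones $C_x$ and $Z_x$ only grow under extension. Hence an instance of a requirement, once met, remains met.

\begin{lemma}\label{Dense}
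Given a configuration and an instance of one of (R1)--(R6), there is an extension that meets that instance.
\end{lemma}

\begin{proof}
For (R1), note that $Z_1^\circ=H$ and apply Lemma~\ref{AddGen} with $f=d$.

For (R2), we have $x\neq 0$ and $y\neq 1$. First add a generator $(w,x)$ with $w\notin V$, using Lemma~\ref{AddGen} with $f=0$. Since $x\not\leq y$, the cone $C_y$ is unchanged, so $w\notin C_y$. By Fact~\ref{Convex}.\ref{Separate}, there is an $f\in C_y^\circ$ with $\ip{w}{f}\geq 1$. In the incomplete case, add a witness $(g,y)$ with $g$ close to $f$, using Lemma~\ref{AddWit}. In the complete case, $\neg y\neq 0$ and $Z_{\neg y}=C_{\neg\neg y}=C_y$, so Lemma~\ref{AddGen} lets us add a generator $(g,\neg y)$ with $g$ close to $f$. Either way, we obtain $g\in Z_y$ and $\ip{w}{g}>0$.

For (R3), suppose $Q$ is disjoint from $C_{\neg x}$. Since $Q\subseteq W$, it is disjoint from $Z_x$ by Lemma~\ref{ZLem}.\ref{Z1}. Take $f\in Z_x^\circ$ as in Fact~\ref{Convex}.\ref{Separate}. By Lemma~\ref{AddGen}, we can add a generator $(w,x)$ with $w$ so close to $f$ that it is positive on $Q$.

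Requirement (R4) is met by Lemma~\ref{Split}.

For (R5), we have $\bigvee A\neq 0$ because $c\neq 0$. By Lemma~\ref{ZLem}.\ref{Z3}, choose a finite $A_0\subseteq A$ whose join $a$ is nonzero and satisfies $Z_a=Z_{\bigvee A}$. Then $v\in Z_a^\circ$ by (C3), so we can apply Lemma~\ref{AddGen} with $f=v$.

For (R6), let $x=\bigwedge A$ and suppose $Q$ is disjoint from $C_x$. Take $f\in C_x^\circ$ as in Fact~\ref{Convex}.\ref{Separate}. Since $x\neq 1$, Lemma~\ref{ZLem}.\ref{Z4} and (C1) give $a_1,\dots,a_n\in A\setminus\{1\}$, with $n\geq 1$, such that $C_x=C_{a_1}\cap\dots\cap C_{a_n}$. By Fact~\ref{Convex}.\ref{Farkas}, $f=f_1+\dots+f_n$ with $f_i\in C_{a_i}^\circ$. Adding witnesses does not change the cones $C_{a_i}$. So we can apply Lemma~\ref{AddWit} $n$ times, adding witnesses $(g_i,a_i)$ with each $g_i$ so close to $f_i$ that $g_1+\dots+g_n$ is positive on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
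There are countably many instances of (R1)--(R3) and (R6), and each generator gives rise to countably many instances of (R4) and (R5). By Lemma~\ref{Dense} and dovetailing, there is a sequence of configurations, each extending the last, in which every instance is eventually met, including the instances for generators introduced along the way. Write $V^n$, $C^n_x$, and $Z^n_x$ for the data at stage $n$, and define
\[K_x=\bigcup_n C^n_x,\qquad N_x=\bigcup_n Z^n_x,\qquad e(x)=\overline{K_x}\cap E.\]
Then $e:L\to\C(E)$ is monotone. Since the unions are increasing, (C3) yields
\begin{equation}\label{Bound}
e(x)\subseteq N_x^\circ.
\end{equation}

\emph{Bounds and injectivity.} We have $e(0)=\{0\}$, and $e(1)=E$ by (R1). If $x\not\leq y$, then (R2) gives an element of $e(x)$ outside $N_y^\circ$, so $e(x)\not\subseteq e(y)$ by \eqref{Bound}.

\emph{Negation.} Since $K_{\neg x}\subseteq N_x$, we have $e(\neg x)\subseteq\neg e(x)$ by \eqref{Bound}. If $x=0$, both sides are $E$. Suppose $x\neq 0$ and $u\in\neg e(x)$. If $u\in Q\in\Q$, then no element of $K_x$ is positive on $Q$, so $Q$ meets $K_{\neg x}$ by (R3). There are such $Q$ of arbitrarily small diameter, so $u\in e(\neg x)$.

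\emph{Joins.} By (R4),
\begin{equation}\label{Sum}
K_{a\vee b}=K_a+K_b.
\end{equation}
Taking closures, we see that $e$ preserves finite joins. Given $A\in\J$, the closed cone $\bigvee_{a\in A}e(a)$ therefore contains $K_{\bigvee A_0}$ for every finite $A_0\subseteq A$. By (R5), it contains each generating vector of $K_{\bigvee A}$, so it equals $e(\bigvee A)$.

\emph{Meets.} Let $A\in\M$ and $x=\bigwedge A$. We must show that $\bigcap_{a\in A}e(a)\subseteq e(x)$, which is trivial if $x=1$. In the incomplete case, suppose $x\neq 1$ and $u\in\bigcap_{a\in A}e(a)$. By \eqref{Bound}, $\ip{u}{g}\leq 0$ for every finite sum $g$ of elements of $\bigcup_{a\in A}N_a$. So by (R6), every $Q\in\Q$ containing $u$ meets $K_x$, whence $u\in e(x)$. In the complete case, $\neg x=\bigvee_{a\in A}\neg a$ is one of the joins preserved by $e$, so
\[e(x)=\neg e(\neg x)=\neg\bigvee_{a\in A}e(\neg a)=\bigcap_{a\in A}\neg e(\neg a)=\bigcap_{a\in A}e(a).\]
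Since $\M$ contains all sets $\{a,b\}$, the map $e$ preserves binary meets in both cases.
\end{proof}

\begin{remark}\label{Nonsep}
The complete case extends to every infinite-dimensional real Hilbert space $H$. Indeed, $H$ is a Hilbert sum of copies of $\ell^2$. Send $C\in\C(\ell^2)$ to the cone of vectors all of whose components lie in $C$. This injective map preserves polars and arbitrary intersections, and hence arbitrary joins.
\end{remark}

\begin{corollary}\label{PropComp}
Let $E$ and $H$ be as in Theorems~\ref{FirstThm} and~\ref{SecondThm}, respectively. A universal first-order sentence holds in $\C(E)$ (resp.\ $\C(H)$) iff it holds in all fundamental lattices (resp.\ ortholattices). In particular, $\varphi\vdash\psi$ is valid in $\C(E)$ iff $\varphi\vdash_\mathsf{F}\psi$, and it is valid in $\C(H)$ iff $\varphi\vdash_\mathsf{O}\psi$.
\end{corollary}

\begin{proof}
A universal sentence that fails in an algebra fails in a countable subalgebra, and then in every algebra into which that subalgebra embeds. Now apply Proposition~\ref{Sound}, Theorem~\ref{Main}, Remark~\ref{Nonsep}, and Fact~\ref{AlgComp}.
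\end{proof}

Thus the cone semantics validates no additional rules of inference either. For example, whether finitely many inclusions between terms entail another in $\C(\ell^2)$ is exactly the entailment problem for orthologic with axioms, which is decidable in polynomial time \citep{GK2024}. The corresponding problem for closed subspaces of complex Hilbert spaces is undecidable \citep{Fritz2021}.

\subsection{First-Order Extension}

Fix a countable relational language without identity. Let $\mathsf{QF}$ be first-order fundamental logic \citep[\S~3.5]{HM2026}, and let $\mathsf{QO}$ be its extension by Reductio ad Absurdum. A \emph{model} in a complete fundamental lattice $M$ consists of a nonempty domain $\Delta$ and a map $\Delta^n\to M$ for each $n$-ary predicate. The quantifiers $\forall$ and $\exists$ are interpreted by meets and joins over $\Delta$. A sequent is valid in $M$ if the corresponding inequality holds in every model under every assignment.

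\begin{corollary}\label{QComp}
Let $E$ and $H$ be as in Corollary~\ref{PropComp}. A first-order sequent is valid in $\C(E)$ iff it is derivable in $\mathsf{QF}$, and it is valid in $\C(H)$ iff it is derivable in $\mathsf{QO}$.
\end{corollary}

\begin{proof}
The quantifier rules are sound for meets and joins, so soundness follows from Proposition~\ref{Sound}. For completeness, we follow the method of \citet{RS1963}. Let $L$ be the Lindenbaum algebra of the logic, which is a countable fundamental lattice (resp.\ ortholattice). By the quantifier rules,
\[[\forall x\varphi]=\bigwedge_y[\varphi^x_y]\quad\text{and}\quad[\exists x\varphi]=\bigvee_y[\varphi^x_y],\]
where $y$ ranges over the variables and bound variables are renamed to avoid capture. Take an embedding $e$ that preserves these countably many meets and joins. Let $\Delta$ be the set of variables, and interpret $P$ by $(y_1,\dots,y_n)\mapsto e([P(y_1,\dots,y_n)])$. By induction, the value of any $\varphi$ under an assignment $s$ is $e([\varphi s])$, where $\varphi s$ results from substituting $s(x)$ for each free variable $x$. Since $e$ reflects the order, every underivable sequent fails under the identity assignment.
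\end{proof}

\section{Polyhedral Cones}\label{Poly}

In this section, we show that a counterexample to a propositional sequent already appears at a finite stage of the construction. This will complete the proof of Theorem~\ref{SecondThm}.

\subsection{Orthologic}

The polyhedral cones of $\R^n$ form a subalgebra $\mathcal{P}(\R^n)$ of the ortholattice $\C(\R^n)$.

\begin{theorem}\label{PolyThm}
We have $\varphi\vdash_\mathsf{O}\psi$ iff $\varphi\vdash\psi$ is valid in $\mathcal{P}(\R^n)$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
Soundness is clear. Suppose $\tilde\theta(\varphi)\not\leq\tilde\theta(\psi)$ for a valuation $\theta$ in a countable ortholattice $L$. Carry out the construction of Theorem~\ref{Main} in the complete case. Let $\theta_n(p)=C^n_{\theta(p)}$, regarded as a valuation in the polyhedral cones of the Euclidean space $V^n$, with polars computed in $V^n$. We claim that for every formula $\chi$,
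\[v\in K_{\tilde\theta(\chi)}\quad\text{implies}\quad v\in\tilde\theta_n(\chi)\text{ for all sufficiently large }n.\]
By the ortholattice laws, we may assume that $\chi$ is built by $\wedge$ and $\vee$ from formulas $\top$, $\neg\top$, $p$, and $\neg p$. The cases of $\top$, $\neg\top$, and $p$ are immediate, and that of $\neg p$ follows from (C3). The step for $\wedge$ follows from $K_{a\wedge b}\subseteq K_a\cap K_b$, and the step for $\vee$ from \eqref{Sum}.

Since there are no witnesses, (R2) gives $w\in K_{\tilde\theta(\varphi)}$ and $g\in K_{\tilde\theta(\neg\psi)}$ with $\ip{w}{g}>0$. For large $n$, we have $w\in\tilde\theta_n(\varphi)$ and $g\in\tilde\theta_n(\neg\psi)$, and hence $w\notin\tilde\theta_n(\psi)$.
\end{proof}

\subsection{Fundamental Logic}

Finite-dimensional spaces are complete, so a polyhedral semantics for fundamental logic needs another way to refute double negation elimination. We obtain one by confining attention to a fixed cone. If $q$ is a nonzero element of an ortholattice, then the interval $[0,q]$ is a fundamental lattice under the relative negation $a\mapsto q\wedge\neg a$.

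\begin{lemma}\label{Interval}
Every fundamental lattice $L$ is of this form.
\end{lemma}

\begin{proof}
Let $L^*=\{a^*\mid a\in L\}$ be a disjoint copy of $L$ with the reverse order. Order $L\cup L^*$ by declaring in addition that $a\leq b^*$ iff $a\perp b$, with no element of $L^*$ below an element of $L$. This is a partial order with bounds $0$ and $0^*$. Since $\perp$ is symmetric, exchanging $a$ and $a^*$ reverses the order. Binary meets exist: those in $L$ are unchanged, $a\wedge b^*=a\wedge\neg b$, and $a^*\wedge b^*=(a\vee b)^*$. Joins exist by duality, and $a\wedge a^*=0$. So $L\cup L^*$ is an ortholattice. If $q$ is the top of $L$, then $L=[0,q]$ and $q\wedge a^*=\neg a$.
\end{proof}

\begin{corollary}
We have $\varphi\vdash_\mathsf{F}\psi$ iff, for every $n$ and every nonzero polyhedral cone $K\subseteq\R^n$, the sequent $\varphi\vdash\psi$ is valid in the lattice of polyhedral subcones of $K$ with negation $C\mapsto C^\circ\cap K$.
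\end{corollary}

\begin{proof}
Take a fresh variable $q$. Let $\rho$ be the translation that commutes with $\wedge$ and $\vee$ and satisfies $\rho(\top)=q$, $\rho(p)=q\wedge p$, and $\rho(\neg\chi)=q\wedge\neg\rho(\chi)$. Then $\rho(\varphi)\vdash\rho(\psi)$ is valid in an ortholattice iff $\varphi\vdash\psi$ is valid in all its nontrivial lower intervals. By Lemma~\ref{Interval} and Fact~\ref{AlgComp}, $\varphi\vdash_\mathsf{F}\psi$ iff $\rho(\varphi)\vdash_\mathsf{O}\rho(\psi)$. Now apply Theorem~\ref{PolyThm}.
\end{proof}

\section{The Representation by Subspaces}\label{Subspaces}

In this section, $E$ may be real or complex. For a subspace $M\subseteq E$, let $\neg M=M^\perp\cap E$. The subspaces with $M=\neg\neg M$ form the complete ortholattice $\Sub(E)$, in which meets are intersections.

The proof of Lemma~\ref{Split} does not work for subspaces: lengthening $w$ makes $\ip{w}{v-w}$ nonpositive, but need not make it zero. In the incomplete case, however, we can do without that lemma. The witnesses secure meets directly, and in an ortholattice meets determine joins.

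\begin{proof}[Proof of Theorem~\ref{ThirdThm}]
Let $L$ be a countable ortholattice and $\M$ a countable family of subsets of $L$ having meets, including all sets $\{a,b\}$. Lemmas~\ref{Cover} and~\ref{Perturb} hold over either scalar field with the same proofs. We repeat the construction for the incomplete case with three changes: $C_x$ and $D_x$ are now the \emph{linear spans} of the indicated vectors, $X^\circ$ is replaced by $X^\perp$, and inequalities between inner products and real numbers in (R2), (R3), and (R6) refer to real parts. Thus (C3) says that the relevant pairs of vectors are orthogonal.

We check the ingredients. Fact~\ref{Convex}.\ref{Farkas} becomes $(C_1\cap\dots\cap C_n)^\perp=C_1^\perp+\dots+C_n^\perp$ for finite-dimensional subspaces. Fact~\ref{Convex}.\ref{Separate} applies to the real inner product $\operatorname{Re}\ip{\cdot}{\cdot}$, for which the polar of a subspace is its orthogonal complement. The proofs of Lemmas~\ref{ZLem} and~\ref{AddWit} are then unchanged. In the proof of Lemma~\ref{AddGen}, the description of $C'_x$ becomes: $u+tw\in C'_x$ iff $u\in C_x$ and either $t=0$ or $a\leq x$. This again gives (C1). These are the only results used in Lemma~\ref{Dense} to meet (R1), (R2), (R3), and (R6), so we can meet all instances of those four requirements.

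In the proof of Theorem~\ref{Main} for the incomplete case, (R4) and (R5) were used only for joins. We therefore obtain an injective map $e$ from $L$ to subspaces of $E$ that preserves the bounds and $\neg$ and sends the meets in $\M$ to intersections. Since $e(x)=e(\neg\neg x)=\neg\neg e(x)$, it takes values in $\Sub(E)$. By De Morgan's laws, it preserves the join of $\{\neg a\mid a\in A\}$ for each $A\in\M$. So $e$ is an embedding, and by choice of $\M$ it can be made to preserve any countably many existing meets and joins. Soundness and completeness follow as in Corollaries~\ref{PropComp} and~\ref{QComp}.
\end{proof}

An \emph{orthoframe} is a nonempty set with a symmetric irreflexive relation of orthogonality. A sequent is valid on the frame if it is valid in the ortholattice of its orthogonally closed subsets. The nonzero vectors of $E$ form an orthoframe whose ortholattice is isomorphic to $\Sub(E)$. \citet{Goldblatt1984} proved that a separable Hilbert space and any of its infinite-dimensional linear subspaces are elementarily equivalent in the language of orthogonality. He concluded that orthomodularity is not a first-order property of orthoframes. We can now say that the first-order properties of orthogonality in Hilbert space guarantee no sequent at all beyond orthologic.

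\begin{corollary}
If a class of orthoframes is closed under elementary equivalence and contains the orthoframe of real or complex $\ell^2$, then the sequents valid on the class are exactly those of orthologic.
\end{corollary}

\begin{proof}
By Goldblatt's theorem, the class contains the orthoframe of the finitely supported sequences, to which Theorem~\ref{ThirdThm} applies.
\end{proof}

\section{Further Directions}\label{Further}

In this section, we test the hypotheses of Theorems~\ref{FirstThm} and~\ref{SecondThm} and record two questions that remain. All spaces are again real.

\subsection{Uncountable Lattices}

The restriction to countable lattices cannot be removed by passing to larger spaces.

\begin{proposition}
There is an ortholattice of cardinality $\aleph_1$ that embeds into $\C(E)$ for no inner product space $E$.
\end{proposition}

\begin{proof}
Take two copies of the Boolean algebra of finite and cofinite subsets of $\omega_1$, and identify their tops and their bottoms. In the resulting ortholattice, the atoms $a_\alpha$ of the first copy are pairwise orthogonal, so are the atoms $b_\alpha$ of the second, and $a_\alpha\vee b_\beta=1$ for all $\alpha,\beta$.

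Suppose $e$ is an embedding into $\C(E)$, and fix a unit vector $u\in E$. If $u\notin\neg e(a_\alpha)$ for all $\alpha$, then for some $\delta>0$ there are infinitely many $\alpha$ with a unit vector $v_\alpha\in e(a_\alpha)$ such that $\ip{u}{v_\alpha}\geq\delta$. These vectors have pairwise nonpositive inner products. So a sum $v$ of $n$ of them satisfies $n\delta\leq\ip{u}{v}\leq\|v\|\leq\sqrt n$, which is false for large $n$. Hence $u\in\neg e(a_\alpha)$ for some $\alpha$, and likewise $u\in\neg e(b_\beta)$ for some $\beta$. Then $u\in\neg e(1)=\{0\}$, a contradiction.
\end{proof}

\subsection{Barrelled Spaces}

In view of Proposition~\ref{Sound}, one might expect every incomplete space to have fundamental logic as its logic. A transfinite construction, in the spirit of \citealt{PW2001}, shows otherwise.

\begin{proposition}
There is a dense proper subspace $E$ of $\ell^2$ such that $\top\vdash\neg p\vee\neg\neg p$ is valid in $\C(E)$. The logic of $\C(E)$ is therefore neither fundamental logic nor orthologic.
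\end{proposition}

\begin{proof}
Call a closed cone $C\subseteq\ell^2$ \emph{large} if its span is infinite-dimensional. Such a span contains all sums $\sum t_nc_n$ with $(t_n)\in\ell^1$, where the $c_n$ are linearly independent unit vectors in $C$. These sums form a vector space isomorphic to an infinite-dimensional Banach quotient of $\ell^1$, so the span has Hamel dimension $2^{\aleph_0}$. If an open set $U$ meets $C$, then $C\cap U$ has the same span as $C$.

Fix $h\neq 0$, and enumerate all such pairs $(C,U)$ in a sequence of length $2^{\aleph_0}$. For each pair in turn, choose a vector in $C\cap U$ outside the span of $h$ and the earlier choices. Let $E$ be the span of the chosen vectors. Then $h\notin E$, and $C\cap E$ is dense in $C$ for every large $C$, including $\ell^2$ itself.

Now let $C\in\C(E)$ and $M=\overline{\neg C}$. We claim that $\neg\neg C=M^\circ\cap E$ is dense in $M^\circ$. This is clear if $M^\circ$ is large. If not, then $C\subseteq M^\circ$ has finite-dimensional span, so $C$ is closed in $\ell^2$ and $C^\circ$ is large. Hence $M=C^\circ$ and $M^\circ=C\subseteq E$, proving the claim. By Fact~\ref{Convex}.\ref{Moreau}, $\neg C+\neg\neg C$ is dense in $\ell^2$, so $\neg C\vee\neg\neg C=E$. The displayed sequent is not derivable even intuitionistically, while $\neg\neg p\vdash p$ fails in $\C(E)$ by Proposition~\ref{Sound}.
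\end{proof}

\begin{question}
Which extensions of fundamental logic are the logic of $\C(E)$ for some incomplete barrelled space $E$?
\end{question}

\subsection{Finite Dimensions}\label{FiniteDim}

No single dimension suffices in Theorem~\ref{PolyThm}. This follows from the argument of \citet{Huhn1988} for convex sets. By Carath\'eodory's theorem, a sum of $n+1$ cones in $\R^n$ is the union of the sums that omit one of them. Since closure commutes with finite unions, the sequent
\[p\wedge\bigvee_{i=0}^n q_i\;\vdash\;\bigvee_{j=0}^n\Big(p\wedge\bigvee_{i\neq j}q_i\Big)\]
is valid in $\C(\R^n)$. It fails in $\C(\R^{n+1})$ when the $q_i$ are the coordinate axes and $p$ is the diagonal.

Theorem~\ref{PolyThm} concerns sequents, and we do not know whether it extends to rules with premises. \citet{LOW2020} propose a rule of ``partial orthomodularity'' for finite-dimensional cones, which they associate with a forbidden ten-element ortholattice $\mathit{MC}_8$. That ortholattice is not an obstruction, however, as it occurs in $\mathcal{P}(\R^3)$. It consists of the two bounds, the cones
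\[a=\{u\mid u_1\leq 0\},\quad c=\{u\mid u_2\leq 0\},\quad d=a\cap c,\quad b=\operatorname{cone}(-e_1\pm e_3,\,-e_2\pm e_3),\]
and their polars. Indeed, $b\subsetneq d$, while $b+a^\circ=c$ and $b+c^\circ=a$.

\begin{question}
Does every finite ortholattice embed into $\C(\R^n)$, or even into $\mathcal{P}(\R^n)$, for some $n$?
\end{question}

\section{Conclusion}\label{Conclusion}

We have shown that fundamental logic and orthologic are logics of convex duality. Over the spaces of Theorem~\ref{FirstThm}, the introduction and elimination rules capture all the laws governing intersections, sums, and polars of closed cones. Completing the space adds exactly one further principle, Reductio ad Absurdum.

This has a modal reading in the spirit of \citealt{HM2026}. A dense subspace $E$ of $H$ determines a monotone, deflationary, idempotent operation $\Box M=\overline{M\cap E}$ on the ortholattice $\C(H)$. Taking closures identifies $\C(E)$ with the fixpoints of $\Box$, and under this identification the negation of $\C(E)$ becomes $\Box\neg$, as in the G\"odel--McKinsey--Tarski translation. Unlike the box of ortho-$\mathsf{S4}$, this operation need not preserve meets. Its fixpoints nevertheless play the role for fundamental logic that open sets play for intuitionistic logic: they are the orthologician's propositions that can be approximated from within $E$.

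\begin{thebibliography}{99}

\bibitem[Amemiya and Araki(1966)]{AA1966}
I.~Amemiya and H.~Araki. A remark on Piron's paper. \emph{Publications of the Research Institute for Mathematical Sciences}, 2:423--427, 1966.

\bibitem[Birkhoff and von Neumann(1936)]{BvN1936}
G.~Birkhoff and J.~von Neumann. The logic of quantum mechanics. \emph{Annals of Mathematics}, 37:823--843, 1936.

\bibitem[Fritz(2021)]{Fritz2021}
T.~Fritz. Quantum logic is undecidable. \emph{Archive for Mathematical Logic}, 60:329--341, 2021.

\bibitem[Goldblatt(1974)]{Goldblatt1974}
R.~Goldblatt. Semantic analysis of orthologic. \emph{Journal of Philosophical Logic}, 3:19--35, 1974.

\bibitem[Goldblatt(1984)]{Goldblatt1984}
R.~Goldblatt. Orthomodularity is not elementary. \emph{Journal of Symbolic Logic}, 49:401--404, 1984.

\bibitem[Greechie(1971)]{Greechie1971}
R.~J. Greechie. Orthomodular lattices admitting no states. \emph{Journal of Combinatorial Theory, Series A}, 10:119--132, 1971.

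\bibitem[Guilloud and Kun\v{c}ak(2024)]{GK2024}
S.~Guilloud and V.~Kun\v{c}ak. Orthologic with axioms. \emph{Proceedings of the ACM on Programming Languages}, 8(POPL), 2024.

\bibitem[Holliday(2023)]{Holliday2023}
W.~H. Holliday. A fundamental non-classical logic. \emph{Logics}, 1:36--79, 2023.

\bibitem[Holliday and Massas(2026)]{HM2026}
W.~H. Holliday and G.~Massas. Fundamental logic through the lens of modality. arXiv:2606.29954, 2026.

\bibitem[Huhn(1988)]{Huhn1988}
A.~P. Huhn. On non-modular $n$-distributive lattices I: Lattices of convex sets. \emph{Acta Scientiarum Mathematicarum (Szeged)}, 52:35--45, 1988.

\bibitem[Leemhuis et~al.(2020)]{LOW2020}
M.~Leemhuis, \"O.~L. \"Oz\c{c}ep, and D.~Wolter. Orthologics for cones. arXiv:2008.03172, 2020.

\bibitem[McKinsey and Tarski(1944)]{MT1944}
J.~C.~C. McKinsey and A.~Tarski. The algebra of topology. \emph{Annals of Mathematics}, 45:141--191, 1944.

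\bibitem[Moreau(1962)]{Moreau1962}
J.-J. Moreau. D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires. \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 255:238--240, 1962.

\bibitem[Pt\'ak and Weber(2001)]{PW2001}
P.~Pt\'ak and H.~Weber. Lattice properties of subspace families in an inner product space. \emph{Proceedings of the American Mathematical Society}, 129:2111--2117, 2001.

\bibitem[Rasiowa and Sikorski(1963)]{RS1963}
H.~Rasiowa and R.~Sikorski. \emph{The Mathematics of Metamathematics}. PWN, Warsaw, 1963.

\bibitem[Rockafellar(1970)]{Rockafellar1970}
R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[Tarski(1938)]{Tarski1938}
A.~Tarski. Der Aussagenkalk\"ul und die Topologie. \emph{Fundamenta Mathematicae}, 31:103--134, 1938.

\bibitem[Wehrung and Semenova(2004)]{WS2004}
F.~Wehrung and M.~V. Semenova. Sublattices of lattices of convex subsets of vector spaces. \emph{Algebra and Logic}, 43:145--161, 2004. arXiv:math/0501324.

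\bibitem[Whitman(1946)]{Whitman1946}
P.~M. Whitman. Lattices, equivalence relations, and subgroups. \emph{Bulletin of the American Mathematical Society}, 52:507--522, 1946.

\end{thebibliography}

\end{document}
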